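\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{thmm}{Theorem}
\newtheorem*{corr}{Corollary}
\newtheorem*{mydef}{Definition}
\newtheorem*{HT}{Huxley's Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sg}{\mathcal S}
\newcommand{\M}{\mathbf M}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\title{The Optimal Error Term in the Gauss Circle Problem for Anisotropic Metrics on the Heisenberg Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
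Let $\E(x)$ be the error term in the count of lattice points in a ball of radius $x$, for a left-invariant Carnot--Carath\'eodory or Riemannian metric on the Heisenberg group $\mathbb H_q$. The main term has order $x^{2q+2}$. For Cygan--Kor\'anyi balls, Gath conjectured that the optimal exponent of the error is $2q-1$; this problem is open and closely tied to the Gauss circle problem. We show that for metric balls the exponent $2q-1$ can be reached unconditionally, with no $\varepsilon$ and no logarithm, by exploiting anisotropy. We prove that $\E(x)\ll x^{2q-1}$, uniformly in the centre, for every anisotropic diagonal metric when $q\geq3$. When $q\geq20$ we prove the same bound for an explicit open dense set of metrics, with no arithmetic hypothesis. The bound is best possible for rational metrics, and it is false for rational isotropic Carnot--Carath\'eodory metrics. These results are analogues for $\mathbb H_q$ of the theorems of Jarn\'{\i}k and of Bentkus and G\"otze on ellipsoids.
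\end{abstract}

\tableofcontents

\section{Introduction, notation and statement of results}

\subsection{The Euclidean model}
The balls of an invariant Riemannian metric on the Abelian group $\R^n$ are ellipsoids. For $n\geq5$, the number of lattice points in such a ball of radius $x$ differs from the volume by $O(x^{n-2})$, and this is best possible when the metric is rational. The bound goes back to Landau and Walfisz for rational metrics, and to Jarn\'{\i}k for diagonal ones (see the survey \cite{IKKN}). Arbitrary metrics were treated much later, by Bentkus and G\"otze \cite{BG} for $n\geq9$ and by G\"otze \cite{Go} for $n\geq5$. For $n=2$ the optimal exponent is unknown even for the disc. This is the Gauss circle problem; see \cite{CGZZ} for recent work.

\subsection{Counting lattice points on the Heisenberg groups}
The Heisenberg group $\mathbb H_q$ is $\R^{2q}\times\R$ with the law
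\[
(v,w)*(v',w')=\big(v+v',\,w+w'+2\langle Jv,v'\rangle\big),\qquad J=\begin{pmatrix}0&I_q\\-I_q&0\end{pmatrix}.
\]
It contains $\Z^{2q+1}$ as a lattice of covolume one. Garg, Nevo and Taylor \cite{GNT} posed the problem of counting lattice points in the balls of a natural left-invariant distance, and studied it for a family of radial norms. For the Cygan--Kor\'anyi norm $(|v|^4+w^2)^{1/4}$ and $q\geq3$ they bounded the error term $\E_q(x)$ by $O(x^{2q})$. Gath showed that their exponent for $q=1$ is optimal \cite{Ga1}, and proved the following in higher dimensions \cite{Ga2}.

\begin{thmm}[Gath]
Let $q\geq3$. Then $\E_q(x)\ll x^{2q-2/3}$. Moreover, $\E_q(x)$ has order $x^{2q-1}$ in mean square, and $\E_q(x)=\Omega\big(x^{2q-1}(\log x)^{1/4}(\log\log x)^{1/8}\big)$.
\end{thmm}

Gath conjectured that $\kappa_q=\sup\{\alpha:\E_q(x)\ll x^{2q+2-\alpha}\}$ equals $3$. Mao and Yang \cite{MY} have since obtained $\E_q(x)\ll x^{2q-1+241/753}$ for $q\geq4$. Both papers arrive at the exponential sums of the Gauss circle problem.

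We shall study the direct counterparts of ellipsoids, namely the balls of left-invariant metrics. Let $Q$ be a positive definite quadratic form on $\R^{2q}$ and let $\tau\geq0$. Measure the length of a path by
\[
\int\Big(Q(\dot v)+\frac{\vartheta^2}{4\tau}\Big)^{1/2}dt,\qquad \vartheta=\dot w-2\langle Jv,\dot v\rangle,
\]
where for $\tau=0$ only paths with $\vartheta=0$ are allowed. This defines a Carnot--Carath\'eodory metric if $\tau=0$, and a Riemannian metric if $\tau>0$. Every left-invariant metric of either kind takes this form after an automorphism $(v,w)\mapsto(v,w+\text{linear}(v))$.

\begin{mydef}
Let $\mathcal B(o,x)$ be the closed ball of centre $o\in\mathbb H_q$ and radius $x$. Define
\[
\E(x;o)=\big|\Z^{2q+1}\cap\mathcal B(o,x)\big|-\vol\mathcal B(o,x),\qquad \E(x)=\E(x;0).
\]
Let $\pm i\lambda_1,\dots,\pm i\lambda_p$ be the distinct eigenvalues of $Q^{-1}J$, where $\lambda_1>\dots>\lambda_p>0$, and let $d_j$ be the multiplicity of $i\lambda_j$, so that $\sum d_j=q$. We call the $\lambda_j$ the frequencies, and we set
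\[
r=q-\max_j d_j .
\]
The metric is isotropic if $r=0$ and anisotropic otherwise. It is diagonal if $Q=\sum a_iv_i^2$, and rational if $Q$ is a real multiple of an integral form.
\end{mydef}

A diagonal metric has the frequencies $(a_ia_{i+q})^{-1/2}$, $1\leq i\leq q$. It is therefore anisotropic unless all the products $a_ia_{i+q}$ agree.

Counting problems for the Carnot--Carath\'eodory metrics that arise from word metrics were studied in \cite{BL,DM}. We know of no earlier determination of the optimal error term, for any $q\geq2$, for any of the metrics defined above.

\subsection{Statement of results}

\begin{thm}
Let $q\geq3$, and suppose that the metric is diagonal and anisotropic. Then, uniformly for $x\geq1$ and $o\in\mathbb H_q$,
\begin{equation}\label{main}
\E(x;o)\ll x^{2q-1}.
\end{equation}
\end{thm}

The coefficients $a_i$ are arbitrary positive real numbers. In higher dimensions we need no relation at all between the metric and the lattice.

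\begin{thm}
The bound \eqref{main} holds for every metric with $r\geq19$. For $q\geq20$ these metrics form an open dense set, which contains all metrics with $q$ distinct frequencies.
\end{thm}

\noindent\textbf{Remark.} Theorem 2 holds for every lattice $\Gamma\subset\mathbb H_q$, with the volume divided by the covolume. Indeed, a suitably scaled rational symplectic basis of the projection of $\Gamma$ to $\R^{2q}$ gives an automorphism that maps $\Z^{2q+1}$ onto a subgroup of finite index in $\Gamma$. Automorphisms do not change $r$, and the proof allows an arbitrary linear shear of $w$ (see \eqref{initial}). Thus Theorem 2 counts orbit points in the universal cover of any Heisenberg nilmanifold with $r\geq19$.
\medskip

The next theorem shows that the exponent cannot be lowered, and that anisotropy cannot be dropped.

\begin{thm}
Let $q\geq3$, and suppose that the metric is rational.
\begin{enumerate}
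\item[(1)] For all large $X$ we have $\displaystyle\frac1X\int_X^{2X}|\E(x)|\,dx\gg X^{2q-1}$.
\item[(2)] If the metric is isotropic and $\tau=0$, then $\E(x)/x^{2q-1}$ is unbounded as $x\to\infty$.
\end{enumerate}
\end{thm}

\begin{corr}
For a rational metric covered by Theorem 1 or Theorem 2,
\[
0<\limsup_{x\to\infty}\frac{|\E(x)|}{x^{2q-1}}<\infty,\qquad\text{and so}\qquad \sup\{\alpha:\E(x)\ll x^{2q+2-\alpha}\}=3.
\]
A rational diagonal Carnot--Carath\'eodory metric with $q\geq3$ satisfies \eqref{main} if and only if it is anisotropic.
\end{corr}

\noindent\textbf{Remark.} We do not prove Gath's conjecture for the Cygan--Kor\'anyi norm, which is isotropic. We also leave open the optimal exponent for isotropic metrics, and for non-diagonal metrics with $1\leq r\leq18$.

\subsection{Organization of the paper}
As in \cite{Ga2}, we count along the centre of the group and apply Vaaler's lemma to the resulting $\psi$-sums. The new point is geometric. The sphere is the envelope of a one-parameter family of quadrics. Hence the $h$-th exponential sum is an average of theta sums whose coefficients run along $h$ times the curve
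\[
u\longmapsto\big(\lambda_1\cot(\lambda_1/u),\dots,\lambda_p\cot(\lambda_p/u)\big).
\]
In the isotropic case this curve is a line. For a rational metric it carries about $H^2$ rational points with denominator $h\asymp H$, and these are the terms of a Vorono\"{\i} series. In the anisotropic case the curve bends, and carries only about $H$ such points. Since each has weight $H^{-3/2}$, we can then take absolute values. The work lies in proving a form of this statement that covers all large values of the theta sums, and that is uniform up to the equator and the cut locus of the sphere.

In \S2 we describe the balls, introduce a majorant for theta sums, and extract the main term. In \S3 we transform the $\psi$-sums and prove Theorem 1, using a theorem of Huxley on rational points near a plane curve. In \S4 we prove Theorem 2. There the theta sums do not factor, and we imitate the classical determinant argument for three points on a convex curve by means of a variant of the multiplicative inequality of Bentkus and G\"otze. Theorem 3 is proved in \S5.

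\subsection{Notation}
Throughout, $q\geq3$, $n=2q$, $x$ is large and $R=x^2$. We write $e(t)=e^{2\pi it}$ and $\psi(t)=t-[t]-\frac12$, and $h\sim H$ means $H\leq h<2H$. A dyadic number is an element of $2^{\Z}$. Implied constants may depend on the metric, on $\varepsilon$ and on orders of derivatives, but never on $x$, $o$ or the dyadic parameters. A family of smooth functions is \emph{tame} if the supports lie in a fixed compact set and each derivative is uniformly bounded.

\section{The main term and a first expression for $\E(x;o)$}

\subsection{The shape of the balls}
After multiplying the metric by a constant we may assume that $\lambda_1=1$. There is a $Q$-orthogonal decomposition $\R^n=V_1\oplus\dots\oplus V_p$, with $V_j\cong\mathbb C^{d_j}$, in which
\[
Q(v)=\sum_j|z_j|^2,\qquad \langle Jv,v'\rangle=\sum_j\lambda_j\operatorname{Im}(\bar z_j\cdot z_j').
\]
Put $m_j=m_j(v)=|z_j|^2$ and $m_0=R-Q(v)$. The following formula goes back to Gaveau \cite{Gav} and Beals, Gaveau and Greiner \cite{BGG}; for its expression as a supremum see Li \cite{Li}. We include the short proof.

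\begin{lem}
We have
\[
\dist\big(0,(v,w)\big)^2=\sup_{|\phi|<\pi}\Big\{\phi w-\tau\phi^2+\sum_{j=1}^p\lambda_j\phi\cot(\lambda_j\phi)\,m_j\Big\}.
\]
\end{lem}
\begin{proof}
Since $\vartheta^2/4\tau\geq\phi\vartheta-\tau\phi^2$, a path from $0$ to $(v,w)$ parametrized by $[0,1]$ has energy at least
\[
\phi w-\tau\phi^2+\sum_j\int_0^1\big(|\dot z_j|^2-2\lambda_j\phi\operatorname{Im}(\bar z_j\cdot\dot z_j)\big)dt .
\]
For $|\phi|<\pi$ each integral is non-negative on closed loops, by Fourier series. It is therefore minimized by the solution of $\ddot z_j=2i\lambda_j\phi\dot z_j$ with the given endpoints, for which it equals $\lambda_j\phi\cot(\lambda_j\phi)m_j$. This gives one inequality.

If $m_1>0$, the supremum is attained at a critical point $\phi$. The vanishing of the derivative says that these minimizers, lifted with $\vartheta=2\tau\phi$, end at $(v,w)$. So equality holds. The case $m_1=0$ follows by continuity of the distance, because $\phi\cot\phi\leq1$.
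\end{proof}

For $u>1/\pi$ define
\begin{equation}\label{gamma}
b_j(u)=\lambda_j\cot\frac{\lambda_j}u,\qquad \gamma_j(u)=u-b_j(u)=\sum_{k\geq1}2\zeta(2k)\Big(\frac{\lambda_j}{\pi}\Big)^{2k}u^{1-2k},
\end{equation}
and put $G(u)=\tau/u+\sum_j\gamma_j(u)m_j$. Taking $u=1/|\phi|$, we find that $\mathcal B(0,x)=\{m_0\geq0,\ |w|\leq f(v)\}$, where
\begin{equation}\label{f}
f(v)=\inf_{u>1/\pi}\big\{um_0+G(u)\big\}=\inf_{u>1/\pi}\Big\{uR+\frac\tau u-\sum_jb_j(u)m_j\Big\}.
\end{equation}
We put $f=0$ where $m_0<0$. Then $0\leq f\ll R$. Also $f$ is continuous, being a concave and upper semicontinuous function of $(m_1,\dots,m_p)$ on a simplex that vanishes where $m_0=0$.

The set $o^{-1}*\Z^{2q+1}$ has the form $\{(v,w):v\in\LL,\ w\in\Z+\ell(v)\}$, where $\LL$ is a translate of $\Z^n$ and $\ell$ is a real affine function. We shall use nothing else about it. Counting the values of $w$ gives
\begin{equation}\label{initial}
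\E(x;o)=2\Big(\sum_{v\in\LL}f(v)-\int_{\R^n}f\Big)-\sum_{\pm}\ \sum_{v\in\LL,\ m_0\geq0}\psi\big(f(v)\pm\ell(v)\big).
\end{equation}

\subsection{A dyadic decomposition}
By \eqref{gamma}, and because $\gamma_1$ alone has a pole at $1/\pi$, we have for $y>0$ and $k\geq0$
\begin{equation}\label{size}
(-1)^k\gamma_1^{(k)}(\tfrac1\pi+y)\asymp y^{-1-k},\qquad (-1)^k\gamma_j^{(k)}(\tfrac1\pi+y)\asymp(1+y)^{-1-k}\quad(j\geq2).
\end{equation}
In particular $G$ is convex. For $m_0>0$, let $u(v)=1/\pi+y(v)$, with $y(v)\geq0$, be the point at which the infimum \eqref{f} is attained or approached. If $y(v)>0$, as is always the case when $m_1>0$, then $m_0=-G'(u(v))$. Large $y$ corresponds to the equator of the sphere, and $y=0$ to the cut locus.

Fix $\chi\geq0$ in $C_c^\infty((\frac12,2))$ such that $\sum_Y\chi(y/Y)=1$ for $y>0$, the sum being over dyadic $Y$. A \emph{piece} is one of the following functions of $v$, taken to be zero where $m_0\leq0$:
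\[
\begin{array}{lll}
Y\geq1:& W=\chi(y/Y), & M=R;\\[3pt]
Y<1:& W=\chi(y/Y)\,\chi\big((m_1+Y^3R)/M\big),\quad & M\text{ dyadic}.
\end{array}
\]
We ignore pieces that vanish identically. The pieces sum to $1$ wherever $m_0,m_1>0$. To a piece we attach
\[
Z=\max(Y,1/Y),\qquad \Lambda=M/Y,\qquad \M=(M_1,\dots,M_p)=(M,R,\dots,R),
\]
and we write $\mu=(m_1/M_1,\dots,m_p/M_p)$, $u_s=1/\pi+Ys$ and $\I=[\frac14,4]$.

Let $v$ lie in the support of $W$. If $Y\geq1$, then \eqref{size} gives $m_0\asymp(Q+\tau)/Y^2$, so that $Q+\tau\asymp R$. If $Y<1$, it gives $R\asymp m_0\asymp m_1/Y^2+Q+\tau$, and hence $G''\asymp m_1/Y^3+R$. Consequently
\begin{equation}\label{support}
m_0\asymp R/Y^2\quad(Y\geq1),\qquad\qquad m_1\ll M,\quad Y^3R\ll M\ll Y^2R\quad(Y<1),
\end{equation}
and in both cases $Y^2G''(u_s)\asymp\Lambda$ for $s\in\I$. Note that $M\leq4R$ and $\Lambda\ll R/Z$, and that there are $O(\log2Z)$ pieces with a given $Z$.

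We normalize the phase by setting
\[
t=\frac Y\Lambda\big(m_0+G'(u_1)\big),\qquad g(s,\mu)=\frac1\Lambda\big(G(u_s)-G(u_1)-(u_s-u_1)G'(u_1)\big),
\]
so that
\begin{equation}\label{phase}
u_sm_0+G(u_s)=u_1m_0+G(u_1)+\Lambda\big((s-1)t+g(s,\mu)\big).
\end{equation}
The function $g$ is affine in $\mu$. By \eqref{size} and \eqref{support}, its coefficients have uniformly bounded derivatives on $\I$. Hence $g_{ss}\asymp1$ for $\mu$ in a neighbourhood of fixed size of $\mu(\operatorname{supp}W)$. Let $s_*=s_*(t,\mu)$ solve $t=-g_s(s_*,\mu)$, so that $s_*=y/Y$. Then
\begin{equation}\label{tame}
W(v)=\widetilde W(t,\mu),\qquad \widetilde W=\chi(s_*)\chi_0(\mu),
\end{equation}
where $\chi_0$ is a tame cutoff supported in that neighbourhood. The functions $\widetilde W$ are tame, and $s_*$ has bounded derivatives on their supports.

\subsection{A majorant for theta sums}
In this subsection $\M$ is any vector with all $M_j\geq1$. Let $\|z\|^2=\sum m_j(z)/M_j$, let $\|\cdot\|_*$ be the dual norm, and put $\mathsf V=\prod M_j^{d_j}$. For $b\in\R^p$, let $A_b$ be the symmetric matrix of the form $2\sum b_jm_j$. Define
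\[
\rho_\M(b)^2=\mathsf V^{-1}\big|\{(z,z')\in\Z^n\times\Z^n:\ \|z\|\leq1,\ \|A_bz-z'\|_*\leq1\}\big| .
\]
Each $z$ admits $O(1)$ values of $z'$, so $\rho_\M\ll1$. Part (2) below is a variant of the multiplicative inequality of \cite{BG} which allows large integer coefficients.

\begin{lem}\label{theta}
(1) For tame $a$ and any real affine function $\ell'$,
\[
\sum_{v\in\LL}a(\mu(v))\,e\Big(\ell'(v)-\sum_jb_jm_j(v)\Big)\ll\mathsf V\rho_\M(b).
\]
(2) Let $k\leq3$ and $1\leq C\leq\min M_j$. For integers $c_i$ with $|c_i|\leq C$,
\[
\prod_{i=1}^k\rho_\M(b^{(i)})\ll\rho_{\M/C}\Big(\sum_{i=1}^kc_ib^{(i)}\Big).
\]
(3) We have $\rho_\M(b)\ll\prod_j\big(|b_j|+\min\{1,(M_j|b_j|)^{-1}\}\big)^{d_j}$.
\end{lem}
\begin{proof}
(1) By Weyl differencing and Poisson summation, the square of the sum is
\[
\ll\mathsf V\sum_{\|z\|\ll1}\sum_{z'}(1+\|A_bz-z'\|_*)^{-2n-1}.
\]
Dilating a symmetric convex body in $\R^{2n}$ by $T\geq1$ multiplies its number of lattice points by $O(T^{2n})$. So this is $O(\mathsf V^2\rho_\M(b)^2)$.

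(2) Put $\delta=C^{-1/2}$, $A_i=A_{b^{(i)}}$ and $\rho_i=\rho_\M(b^{(i)})$. Give $\R^{2n}$ the Euclidean norm built from $\|\cdot\|$ and $\|\cdot\|_*$. As $A_i$ is symmetric, the lattice $\{(z,A_iz-z')\}$ is isometric to its dual, so its $(n+1)$-th successive minimum is $\gg1$. Shrinking the unit ball by $\delta$ therefore divides its number of points by $O(\delta^{-n})$. This is Davenport's shrinking argument \cite[Ch.~12]{Da}.

Let $E=\{z\in\Z^n:\|z\|\leq\delta/2\}$, so that $|E|\asymp\delta^n\mathsf V$. Measure distances on $\R^n/\Z^n$ by $\|\cdot\|_*$. By the above, the set $U_i$ of $z\in E$ with $A_iz$ within $\delta/12$ of $0$ has $\gg\rho_i^2|E|$ elements. Take a maximal subset of $E$ whose images under $A_i$ are more than $\delta/6$ apart. The corresponding translates of $U_i$ are disjoint and lie in $\{\|z\|\leq\delta\}$, so this subset has $O(\rho_i^{-2})$ elements. Thus $E$ splits into $O(\rho_i^{-2})$ classes whose images have diameter at most $\delta/3$.

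Some class of the common refinement has $\gg|E|\prod\rho_i^2$ elements. Their differences $z$ satisfy $\|z\|\leq\delta$, and $\sum c_iA_iz$ is within $C\delta=1/\delta$ of $\Z^n$. These $z$ are counted in the definition of $\rho_{\M/C}$, whose normalizing factor is $\delta^n\mathsf V$.

(3) Put $x_j=M_j^{1/2}$ and use $Q$-orthonormal coordinates adapted to the $V_j$. Then $z$ and $z'$ run over fixed lattices, and $A_b$ acts on $V_j$ as $2b_j$. The vector $z'$ lies in a product of balls of radii $O(1+|b_j|x_j)$. Given $z'$, the vector $z$ lies in a product of balls of radii $O(\min\{x_j,(|b_j|x_j)^{-1}\})$. A product of balls of radii $r_j$ contains $O(\prod(1+r_j)^{2d_j})$ points of a fixed lattice, and (3) follows.
\end{proof}

Suppose now that $Q=\sum a_iv_i^2$. Let $V_{j(i)}$ contain the $i$-th coordinate axis, so that $j(i)=j(i+q)$. Put
\[
\varrho_N(\alpha)=N^{-1/2}\big|\{(k,l)\in\Z^2:|k|\leq N^{1/2},\ |k\alpha-l|\leq N^{-1/2}\}\big|,
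\]
so that $N^{-1/2}\leq\varrho_N\ll1$. Up to constants, the count defining $\rho_\M^2$ factors over the $2q$ coordinates. Therefore
\begin{equation}\label{factor}
\rho_\M(b)\ll\prod_{i=1}^q\varrho_{M_{j(i)}}(2a_ib_{j(i)})+\prod_{i=q+1}^{2q}\varrho_{M_{j(i)}}(2a_ib_{j(i)}).
\end{equation}
A planar lattice of covolume one with $P$ points in $[-1,1]^2$ has a non-zero vector of length $O(1/P)$. Hence, for large $N$,
\begin{equation}\label{major}
\varrho_N(\alpha)\asymp1/L\quad\Longrightarrow\quad |k\alpha-l|\ll L/N\ \text{ for some integers $l$ and $1\leq k\ll L$}.
\end{equation}

We write $\rho_R(\alpha)$ for $\rho_\M(b)$ when $\M=(R,\dots,R)$ and $b=(\alpha,\dots,\alpha)$.

\begin{lem}\label{line}
Suppose that $Q$ is diagonal or that $q\geq5$. Then for $T\gg1/x$,
\[
\int_{T\leq|\alpha|\leq2T}\rho_R(\alpha)\,d\alpha\ll\frac{T\min(1,T)}R .
\]
\end{lem}
\begin{proof}
Let $q\geq5$. By Lemma \ref{theta}(2) and (3), two points at which $\rho_R\geq\sigma$ are at distance either $\ll\sigma^{-2/q}/R$ or $\gg\sigma^{2/q}$. By (3), only levels $\sigma\ll\min(1,T)^q$ occur in our range. So the level set has measure $\ll T\sigma^{-4/q}/R$, and we integrate over $\sigma$.

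In the diagonal case, \eqref{factor} reduces us to integrating $\varrho_R(\alpha)^3$ over $|\alpha|\asymp T$. Consider the set where $\varrho_R\asymp1/L$. The one-dimensional form of (3) gives $L\gg\max(1,1/T)$. In \eqref{major}, the pairs with $l\neq0$ account for measure $O(TL^2/R)$. Those with $l=0$ account for $O(L/R)$, which is $O(TL^2/R)$ as well. We multiply by $L^{-3}$ and sum over dyadic $L$.
\end{proof}

\subsection{Extracting the main term}

\begin{prop}\label{mainterm}
If $Q$ is diagonal or $q\geq5$, then $\sum_{v\in\LL}f(v)-\int f\ll x^{n-1}$.
\end{prop}
\begin{proof}
Write $\mathcal D(F)=\sum_\LL F-\int F$, and split $f=\sum_{Y\geq1}Wf+F$.

\emph{The equator.} Let $Y\geq1$. Then $t-Y^2m_0/R$ is an affine function of $\mu$ with bounded coefficients. So \eqref{f}, \eqref{size} and \eqref{tame} give $Wf=\Lambda\Phi_Y(Y^2m_0/R,\mu)$ with $\Phi_Y$ tame. By Fourier inversion in the first variable,
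\[
Wf=\frac{R^2}{Y^3}\int_\R\Big(1+\frac{|\alpha|R}{Y^2}\Big)^{-2}a_{Y,\alpha}(\mu)\,e(\alpha m_0)\,d\alpha
\]
with $a_{Y,\alpha}$ tame. Fix a small $c>0$. For $|\alpha|\leq c/x$, Poisson summation and integration by parts show that $\mathcal D(a_{Y,\alpha}e(\alpha m_0))$ is smaller than any power of $1/x$. For $|\alpha|>c/x$ we bound the sum by Lemma \ref{theta}(1), and the Fresnel integral by $O(|\alpha|^{-q})$. After summing over $Y$, Lemma \ref{line} gives
\[
\mathcal D\Big(\sum_{Y\geq1}Wf\Big)\ll1+R^{1/2}\int_{|\alpha|>c/x}\big(R^q\rho_R(\alpha)+|\alpha|^{-q}\big)\frac{d\alpha}{|\alpha|^{3/2}}\ll R^{q-1/2}+x^{q+3/2}\ll x^{n-1}.
\]

\emph{The cut locus.} The function $F$ is continuous and is supported where $y\leq1$. We claim that
\begin{equation}\label{whitney}
|\nabla^kF|\ll x\,m_1^{(1-k)/2}\qquad(k\geq1,\ m_1>0).
\end{equation}
On the support of a piece with $Y<1$ we have $t=Y^2M^{-1}\big(R-\tau u_1^{-2}-\sum b_j'(u_1)m_j\big)$. Here $Y^2b_1'\ll1$, $m_1\ll M$ and $Y^2x\ll M^{1/2}$. So $t$ and $\mu$ have bounded derivatives with respect to $v/M^{1/2}$, and $|\nabla^ks_*|\ll M^{-k/2}\ll m_1^{-k/2}$. By \eqref{f},
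\[
\nabla f=-\sum_jb_j(u_{s_*})\nabla m_j .
\]
The function $b_j(u_s)$ and its $s$-derivatives are $O(1/Y)$ for $j=1$ and $O(1)$ for $j\geq2$, and $m_1^{1/2}\ll Yx$. This proves \eqref{whitney} for $f$. The cutoff $1-\sum_{Y\geq1}W$ varies only where $y\asymp1$, and there its $k$-th derivatives are $O(x^{-k})$. The claim follows.

Choose $\phi\in C_c^\infty(\R^n)$ whose integer translates sum to $1$ and whose moments of orders $1,\dots,n+1$ vanish. (Convolve the indicator of the unit cube with a function having suitable moments.) Then $\sum_\LL F*\phi=\int F$. By \eqref{whitney}, used with $k=1$ and $k=n+2$, we have $|F-F*\phi|\ll x(1+m_1)^{-(n+1)/2}$. Summing over $|v|\ll x$ gives $\mathcal D(F)\ll x^{1+n-2d_1}\leq x^{n-1}$.
\end{proof}

\section{Transformation of the $\psi$-sums and proof of Theorem 1}
From now on we retain only the pieces with $Y\leq x^{1/2}$ and $M\geq x$. For such a piece we write $\rho=\rho_\M$ and $\beta(s)=(b_1(u_s),\dots,b_p(u_s))$.

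\subsection{From exponential sums to theta sums}

\begin{lem}\label{transform}
For every retained piece and every integer $h\geq1$,
\[
\sum_{v\in\LL}W(v)\,e\big(hf(v)\pm h\ell(v)\big)\ll x^{n-1}M\Big(\frac hZ\Big)^{1/2}\int_\I\rho(h\beta(s))\,ds+\frac1x .
\]
\end{lem}
\begin{proof}
Put $T=h\Lambda\geq x$ and $g^*(t,\mu)=(s_*-1)t+g(s_*,\mu)$. Fourier inversion in $t$ gives
\[
\widetilde We(Tg^*)=T^{1/2}\int_\R\hat a(s,\mu)e\big(T(s-1)t\big)ds,\qquad
\hat a=T^{1/2}\int_\R\widetilde We\big(Tg^*-T(s-1)t\big)dt .
\]
The phase in $\hat a$ has derivative $T(s_*-s)$, with $s_*\in[\frac12,2]$. So by integration by parts the range $s\notin\I$ contributes $O(x^{-n-1})$.

For $s\in\I$ put $a=\hat a\,e(-Tg(s,\mu))$. In the variable $s_*$, the phase of this integral is
\[
-T\big(g(s,\mu)-g(s_*,\mu)-(s-s_*)g_s(s_*,\mu)\big)=-T\xi^2 .
\]
Since $g_{ss}\asymp1$, we may take $\xi\asymp s_*-s$ as a new variable, and all derivatives of this substitution are bounded. Thus $a=T^{1/2}\int a_1(\xi,s,\mu)e(-T\xi^2)d\xi$, where $a_1$ is tame in $(\xi,\mu)$. It follows that the functions $a(s,\cdot)$ are tame.

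By \eqref{phase} we now have, for all $v$,
\[
We(hf)=T^{1/2}\int_\I a(s,\mu)\,e\Big(hu_sR+\frac{h\tau}{u_s}-h\sum_j\beta_j(s)m_j\Big)ds+O(x^{-n-1}),
\]
and every term vanishes unless $|v|\ll x$. It remains to apply Lemma \ref{theta}(1), using $T\ll hR/Z$ and $\mathsf V\ll MR^{q-1}$.
\end{proof}

\begin{prop}\label{reduction}
Suppose that $Q$ is diagonal or that $q\geq5$. For a retained piece and dyadic $H\geq1$, put
\[
I(H)=\frac MH\sum_{h\sim H}\int_\I\rho(h\beta(s))\,ds .
\]
Then
\[
\E(x;o)\ll x^{n-1}\Big(1+\sum_{\rm pieces}\ \sum_{H^2Z^{3/2}\leq M}(H/Z)^{1/2}I(H)\Big).
\]
\end{prop}
\begin{proof}
By Proposition \ref{mainterm}, only the $\psi$-sums in \eqref{initial} remain. By \eqref{support}, the retained pieces sum to $1$ unless $m_0\ll x$ or $m_1\ll x$. By comparison with volumes, there are $O(x^{n-1})$ such $v$.

In the same way, $\sum_\LL W$ is $O(x^n/Y^2)$ for $Y\geq1$ and $O(x^{n-2}M)$ for $Y<1$. Both bounds are $O(x^{n-1}M^{1/2}/Z)$. Vaaler's approximation to $\psi$ \cite{Va} gives, for any $H_0\geq1$,
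\[
\sum_\LL W\psi(f\pm\ell)\ll\frac1{H_0}\sum_\LL W+\sum_{1\leq h\leq H_0}\frac1h\Big|\sum_\LL We(hf\pm h\ell)\Big| .
\]
We take $H_0=M^{1/2}Z^{-3/4}$, which is large since $Z\ll x^{1/2}$. The first term is then $O(x^{n-1}Z^{-1/4})$, and its sum over the pieces is $O(x^{n-1})$. To the second term we apply Lemma \ref{transform}.
\end{proof}

We record the properties of the curve $\beta$ that will be needed. They hold for $s\in[\frac18,8]$. Put $D_1=Z$, and $D_j=Y$ for $j\geq2$. By \eqref{size} and \eqref{support},
\begin{equation}\label{speed}
\beta_j'\asymp D_j,\qquad D_j\leq Z,\qquad M_jD_j\gg MZ .
\end{equation}
Differentiating $b_j'(u)=(\lambda_j/u)^2/\sin^2(\lambda_j/u)$ gives
\[
\omega_j:=-\beta_j''/\beta_j'=2Y\gamma_j(u_s)/u_s^2 .
\]
By \eqref{gamma} we have $\gamma_j\leq(\lambda_j/\lambda_i)^2\gamma_i$ for $i<j$. Together with \eqref{size} this yields
\begin{equation}\label{bend}
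Z^{-2}\ll\omega_j\ll1,\qquad|\omega_j'|\ll\omega_j,\qquad\omega_1\asymp\frac1{YZ},\qquad|\omega_i-\omega_j|\gg\omega_i+\omega_j\quad(i\neq j).
\end{equation}
The last inequality is the form in which anisotropy is used.

\subsection{Proof of Theorem 1}
We use the following result of Huxley \cite{Hux}, in the form recorded in \cite[\S1.1]{Hua}.

\begin{HT}
Let $\mathfrak f$ be a $C^2$ function on a compact interval, with $0<c_1\leq|\mathfrak f''|\leq c_2$. Let $N\geq1$ and $0<\delta\leq\frac12$. The number of primitive integer triples $(l,l',k)$ with $1\leq k\leq N$, $l/k$ in the interval and $|\mathfrak f(l/k)-l'/k|<\delta/N$ is $O(\delta^{1-\varepsilon}N^2+N)$. The constant depends only on $c_1$, $c_2$, $\varepsilon$ and the length of the interval.
\end{HT}

Sum over the common divisor, and use the trivial bound when $\delta>\frac12$. It follows that for every $\Delta>0$ the number of all triples with $k\leq N$ and $|\mathfrak f(l/k)-l'/k|\leq\Delta$ is
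\begin{equation}\label{huxley}
\ll N^\varepsilon(N+\Delta N^3).
\end{equation}

\begin{prop}\label{diag}
Let the metric be diagonal and anisotropic. If $H^2Z^{3/2}\leq M$, then
\[
(H/Z)^{1/2}I(H)\ll(HZ)^{-1/21}.
\]
\end{prop}
\begin{proof}
Put $X=HZ$. In each product in \eqref{factor} we keep three factors and bound the others by $O(1)$. We keep at least one factor with $j(i)=1$ and at least one with $j(i)\geq2$. We divide the pairs $(h,s)$ according to dyadic numbers $L_1,L_2,L_3\geq1$ such that these factors are $\asymp1/L_1,1/L_2,1/L_3$. Write $L_0=\min L_i$ and $L=\max L_i$.

For each triple we may number the factors so that the first is $\varrho_M(h\alpha_1(s))$ with $\alpha_1$ a constant multiple of $\beta_1$, the second is $\varrho_R(h\alpha_2(s))$ with $\alpha_2$ a constant multiple of some $\beta_j$, $j\geq2$, and one of $L_1,L_2$ equals $L_0$. Let $\mathfrak m$ be $M/H$ times the measure of the corresponding set of pairs $(h,s)$. The triple contributes $\mathfrak m/(L_1L_2L_3)$ to $I(H)$.

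\emph{Large $L$.} At level $L_0$, the set described in \eqref{major} is periodic, with measure $O(L_0^2/N)$ in each period. By \eqref{speed} it follows that $\mathfrak m\ll L_0^2$, so the contribution is $O(1/L)$. The triples with $L>(H/Z)^{1/2}X^{1/20}$ therefore contribute $O((Z/H)^{1/2}X^{-1/21})$ in total. From now on we assume that
\begin{equation}\label{smallL}
L\leq(H/Z)^{1/2}X^{1/20}.
\end{equation}

\emph{Rational points near a curve.} By \eqref{major}, there are integers $l_i$ and $1\leq k_i\ll L_i$ such that, with $w_i=L_i/k_i$,
\[
|h\alpha_1(s)-l_1/k_1|\ll w_1/M,\qquad |h\alpha_2(s)-l_2/k_2|\ll w_2/R .
\]
By \eqref{speed}, the data $(h,k_1,k_2,l_1,l_2)$ confine $s$ to an interval of length
\begin{equation}\label{width}
\ll\min(w_1,w_2)/(HMZ).
\end{equation}
The curve $s\mapsto(\alpha_1(s)/Z,\,Z\alpha_2(s))$, $\frac18\leq s\leq8$, is the graph of a function $\mathfrak f$ on an interval of length $\asymp1$. By \eqref{speed} and \eqref{bend},
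\[
|\mathfrak f'|\asymp YZ,\qquad|\mathfrak f''|\asymp YZ\,|\omega_1-\omega_j|\asymp1 .
\]
The rational point $\big(l_1/(Zk_1h),\,Zl_2/(k_2h)\big)$ lies at vertical distance
\[
\ll\Delta:=Z\max(w_1,w_2)/(HM)
\]
from this graph. We count these points in two ways, noting that $Z$ is an integer.

First let $k_i\sim K_i$, and use the common denominator $Zk_1k_2h$. The resulting triple determines the data up to $O(X^\varepsilon)$ possibilities, by the divisor bound. We apply \eqref{huxley} with $N\asymp ZK_1K_2H$, multiply by \eqref{width}, and sum over dyadic $K_i$. This gives
\begin{equation}\label{first}
\mathfrak m\ll X^\varepsilon L_1L_2\Big(\frac1H+\frac{Z^3L_1^2L_2^2}M\Big).
\end{equation}

Next fix $k_1$ and $k_2$, and choose positive integers $e_i$ with $e_ik_i\asymp L$. Stretch the two axes by the factors $e_ik_i/L\asymp1$. The point becomes $\big(e_1l_1/(ZLh),\,Ze_2l_2/(Lh)\big)$, with common denominator $ZLh$, and the resulting triple determines $(h,l_1,l_2)$. We apply \eqref{huxley} to the stretched curve with $N\asymp ZLH$, multiply by \eqref{width}, and sum over $k_1,k_2$. Since $\min(w_1,w_2)\ll w_1w_2$ and $\sum w_1w_2\ll X^\varepsilon L_1L_2$, this gives
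\begin{equation}\label{second}
\mathfrak m\ll X^\varepsilon L_1L_2\Big(\frac LH+\frac{Z^3L^3}M\Big).
\end{equation}

\emph{Conclusion.} Put $B=Z^{1/2}H^{-1}X^{1/10}$. Then $1/H\leq B$, and $Z^3L^2/M\leq B$ by \eqref{smallL} and the hypothesis on $M$. Also $L_1L_2\leq L_0L$ and $L_3\geq L_0$. So \eqref{first} and \eqref{second} yield
\[
\frac{\mathfrak m}{L_1L_2L_3}\ll X^\varepsilon B\min\Big(L_0,\frac L{L_0}\Big)\leq X^\varepsilon BL^{1/2}\leq\Big(\frac ZH\Big)^{1/2}X^{-1/8+\varepsilon}.
\]
There are $O(X^\varepsilon)$ triples satisfying \eqref{smallL}, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Insert Proposition \ref{diag} into Proposition \ref{reduction}. The sum of $(HZ)^{-1/21}\log2Z$ over dyadic $H,Z\geq1$ converges.
\end{proof}

\section{Large values along a curve and proof of Theorem 2}
In this section the metric is anisotropic and otherwise arbitrary. Fix a retained piece. For dyadic $H\geq1$ and $0<\sigma\ll1$, define
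\[
\Sg(H,\sigma)=\{s\in\I:\ \rho(h\beta(s))\geq\sigma\text{ for some }h\sim H\}.
\]
We shall cover this set by a few short intervals. The letter $K$ denotes a sufficiently large constant.

\subsection{Spacing of two and of three points}
The following principle replaces the fact that a non-zero rational number with a small denominator cannot be small.

\begin{lem}\label{gap}
Let $k\leq3$, and suppose that $\rho(b^{(i)})\geq\sigma$ for $i\leq k$. Let $C\geq1$, let $c_i$ be integers with $|c_i|\leq C$, and write $\sum c_ib^{(i)}=(D_j\xi_j)_j$. Suppose that $0<\eta\leq\frac12$, that $|\xi_j|\leq\eta/Z$ for all $j$, and that $|\xi_j|\geq C/(\eta MZ)$ for all $j$ in a non-empty set $\mathcal J$. Then $\sigma^k\ll\eta^{d}$, where $d=\sum_{j\in\mathcal J}d_j$.
\end{lem}
\begin{proof}
The hypotheses force $C\leq\eta^2M\leq\min M_j$, so we may apply Lemma \ref{theta}(2) and then (3). By \eqref{speed}, the $j$-th factor in (3) is $O(\eta^{d_j})$ for $j\in\mathcal J$, and $O(1)$ otherwise.
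\end{proof}

\begin{lem}\label{two}
The part of $\Sg(H,\sigma)$ in an interval of length $\vartheta$ is covered by $O(1+\sigma^{-2/q}\vartheta H^2Z)$ intervals of length $\sigma^{-2/q}/(HMZ)$.
\end{lem}
\begin{proof}
Let $s,s'\in\Sg(H,\sigma)$, with associated integers $h,h'$. For the combination $h'\cdot h\beta(s)-h\cdot h'\beta(s')$ we may take $C=2H$, and $|\xi_j|\asymp H^2|s-s'|$ for all $j$. Apply Lemma \ref{gap} with $\eta$ a small multiple of $\sigma^{2/q}$. It shows that $|s-s'|$ cannot be both at least $K\sigma^{-2/q}/(HMZ)$ and at most $\sigma^{2/q}/(KH^2Z)$. It remains to cut the given interval into parts of the latter length.
\end{proof}

\begin{lem}\label{three}
The set $\Sg(H,\sigma)$ is covered by $O(\sigma^{-7/(2r)-2/q}\mathcal N(H))$ intervals of length $\sigma^{-2/q}/(HMZ)$, where
\[
\mathcal N(H)=HZ^{2/3}\big(1+(HZ)^{3/2}M^{-1/2}\big).
\]
\end{lem}
\begin{proof}
Let $\eta$ be a small multiple of $\sigma^{3/r}$, and put
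\[
\vartheta_0=\frac1{KH}\Big(\frac\eta Z\Big)^{2/3},\qquad\vartheta_1=K\Big(\frac Z{\eta HM}\Big)^{1/2}.
\]
We claim that $\Sg(H,\sigma)$ contains no points $s_1<s_2<s_3$ with $s_3-s_1\leq\vartheta_0$ and both gaps at least $\vartheta_1$. Granting this, the set is covered by $O(1/\vartheta_0)$ intervals of length $\vartheta_1$, and the lemma follows on applying Lemma \ref{two} to each of them.

Suppose that such points exist, with associated integers $h_i$. Consider the linear forms
\[
t_0=\sum c_ih_i,\qquad t_1=\sum c_ih_i(s_i-s_1),\qquad t_2=c_2h_2(s_2-s_1)(s_2-s_3).
\]
Their determinant has absolute value $h_1h_2h_3\prod_{i<k}(s_k-s_i)\leq(2H\vartheta_0)^3$. By Minkowski's theorem there is a non-zero $c\in\Z^3$ with $|t_0|<1$, so that $t_0=0$, and with
\begin{equation}\label{mink}
|t_1|,|t_2|\leq(2H\vartheta_0)^{3/2}\ll K^{-3/2}\eta/Z .
\end{equation}
Solving successively for $c_2$, $c_3$ and $c_1$, we find that
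\begin{equation}\label{Cbound}
C:=\max|c_i|\ll(|t_1|+|t_2|)/(H\vartheta_1^2).
\end{equation}

By Newton's interpolation formula, in terms of divided differences,
\[
D_j\xi_j:=\sum_ic_ih_i\beta_j(s_i)=t_1\beta_j[s_1,s_3]+t_2\beta_j[s_1,s_2,s_3]=\beta_j[s_1,s_3]\big(t_1-\tfrac12\tilde\omega_jt_2\big).
\]
Here $\beta_j[s_1,s_3]\asymp D_j$, and $\tilde\omega_j=\omega_j(s_1)(1+O(\vartheta_0))$ by the mean value theorem and \eqref{bend}. Thus \eqref{mink} gives $|\xi_j|\leq\eta/Z$ for all $j$.

Since $\vartheta_0$ is small, $|\tilde\omega_i-\tilde\omega_j|\gg\tilde\omega_i+\tilde\omega_j\gg Z^{-2}$ for $i\neq j$. Hence $\max(|\xi_i|,|\xi_j|)\gg(\tilde\omega_i+\tilde\omega_j)|t_2|$, and then also $\max(|\xi_i|,|\xi_j|)\gg|t_1|$. So for all $j$ with at most one exception, \eqref{Cbound} gives
\[
|\xi_j|\gg|t_1|+Z^{-2}|t_2|\gg\frac{CH\vartheta_1^2}{Z^2}=\frac{K^2C}{\eta MZ}.
\]
Lemma \ref{gap} now yields $\sigma^3\ll\eta^r$, contrary to the choice of $\eta$.
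\end{proof}

\subsection{Proof of Theorem 2}
One value of $s$ may serve several values of $h$. When it does, the curve also passes through a large value at a smaller scale, and this is rare.

\begin{prop}\label{general}
Suppose that $\theta:=7/r+12/q<1$. If $H^2\leq M$, then
\[
(H/Z)^{1/2}I(H)\ll Z^{-5/6}H^{-1/2}\log2H+Z^{2/3}HM^{-1/2}.
\]
\end{prop}
\begin{proof}
Let $k_\sigma(s)$ be the number of $h\sim H$ with $\rho(h\beta(s))\geq\sigma$. If $k_\sigma(s)\geq2$, two of these differ by some $h_0$ with $1\leq h_0\leq2H/k_\sigma(s)$. Lemma \ref{theta}(2) then gives $\rho(h_0\beta(s))\geq c\sigma^2$, for a small constant $c>0$. If $k_\sigma(s)=1$, then $s\in\Sg(H,c\sigma^2)$. Hence, with $H'$ dyadic,
\[
\int_\I k_\sigma(s)\,ds\leq\sum_{1\leq H'\leq H}\frac{2H}{H'}\meas\big(\Sg(H,\sigma)\cap\Sg(H',c\sigma^2)\big).
\]
By Lemma \ref{three}, $\Sg(H',c\sigma^2)$ is covered by $O(\sigma^{-7/r-4/q}\mathcal N(H'))$ intervals of length $\sigma^{-4/q}/(H'MZ)$. By Lemma \ref{two} and the assumption $H^2\leq M$, each of them meets $\Sg(H,\sigma)$ in a set of measure
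\[
\ll\Big(1+\sigma^{-6/q}\frac{H^2}{H'M}\Big)\frac{\sigma^{-2/q}}{HMZ}\ll\frac{\sigma^{-8/q}}{HMZ}.
\]
Summing over $H'$, we obtain
\[
\int_\I k_\sigma(s)\,ds\ll\frac{\sigma^{-\theta}}{MZ^{1/3}}\Big(\log2H+\frac{(HZ)^{3/2}}{M^{1/2}}\Big).
\]
Finally, $I(H)=\frac MH\int_0^\infty\int_\I k_\sigma(s)\,ds\,d\sigma$. The range of $\sigma$ is bounded and $\theta<1$, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem 2]
If $r\geq19$, then $q\geq20$ and $\theta\leq\frac7{19}+\frac{12}{20}<1$. The bound of Proposition \ref{general}, summed over dyadic $H\leq M^{1/2}Z^{-3/4}$, is $O(Z^{-1/12})$. This is summable over the pieces, and Proposition \ref{reduction} gives \eqref{main}. The condition $r\geq19$ is open, because the largest multiplicity cannot increase under a small perturbation. It is dense for $q\geq20$, because a small perturbation makes the frequencies distinct.
\end{proof}

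\section{Lower bounds and proof of Theorem 3}

\subsection{The Fourier coefficients of the error term}
Let $o=0$ and $Q=c_0Q_0$, where $c_0>0$ and $Q_0$ is integral. Let $\mathfrak G(\alpha)$ be the mean value of $e(-\alpha Q(v))$ over $\Z^n$. By Weyl's theorem it vanishes unless $c_0\alpha=l/k$ is rational. In that case, with $(l,k)=1$, it is the normalized Gauss sum
\[
k^{-n}\sum_{v\bmod k}e(-lQ_0(v)/k)\ll k^{-q}.
\]
Fix $\varphi\geq0$ in $C_c^\infty((1,2))$ with $\int t^{q-1/2}\varphi(t)dt=1$, and define
\[
c(\nu)=\lim_{X\to\infty}X^{-q-1/2}\int\E(\sqrt R)\,\varphi(R/X)\,e(-\nu R)\,dR .
\]

\begin{lem}\label{coeff}
Suppose either that $0<\nu<1/\pi$, or that $\nu>0$, $\tau=0$ and the metric is isotropic. Then the limit exists, and
\[
c(\nu)=\frac{e(-3/8)}{\nu^{3/2}}\Big\{\frac12\mathfrak a(0)\mathfrak G(\nu)+\sum_{1\leq h<\pi\nu}\mathfrak a\Big(\frac h\nu\Big)\mathfrak G\Big(h\cot\frac h\nu\Big)\Big\},
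\]
where $\mathfrak a(0)>0$. In the second case $\mathfrak a$ is the positive continuous function on $[0,\pi)$ given by
\[
\mathfrak a(1/u)=\frac q\pi\vol\{Q\leq1\}\,\big(u^3\gamma_1''(u)\big)^{1/2}\,b_1'(u)^{-q-1/2}.
\]
\end{lem}
\begin{proof}
In this proof constants may depend on $\nu$. For fixed $v\neq0$ we regard $f$ as a function of $R\geq Q(v)$. It is concave, with derivative $u\geq1/\pi$. Only $O(X^q)$ lattice vectors $v$ occur, so an error of $O(1)$ for each is admissible. The vector $v=0$ contributes $O(X^2)$.

\emph{The terms $2f$.} Let $\Xi=\tau+\frac13\sum\lambda_j^2m_j$. For $u\geq1$, \eqref{gamma} gives $m_0=-G'(u)=\Xi u^{-2}\Pi(u^{-2})$. Here $\Pi(0)=1$, and on $[0,1]$ we have $\Pi\geq1$, with derivatives bounded uniformly in $v$. So in this range $f-2\sqrt{\Xi m_0}$ has derivative $u(1-\Pi^{-1/2})$, which has variation $O(1)$ and tends to $0$ as $m_0\to0$. For $u\leq1$, both $u$ and $\sqrt{\Xi/m_0}$ are bounded and monotone. Two integrations by parts therefore allow us to replace $f$ by $2\sqrt{\Xi m_0}$ with an error $O(1)$. The endpoint singularity then gives
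\[
\int2f\,\varphi(R/X)e(-\nu R)\,dR=\frac{e(-3/8)}{2\pi\nu^{3/2}}\sqrt{2\Xi}\ \varphi(Q/X)\,e(-\nu Q)+O(1).
\]
The sum of this over $v$ gives the term with $\mathfrak a(0)$. In the isotropic case it agrees with the stated formula, because $u^3G''(u)\to2\Xi$ as $u\to\infty$. The integral over $v$, which accounts for the volume in \eqref{initial}, is $O(X^q)$.

\emph{The terms $-2\psi(f)=\sum_{h\neq0}e(hf)/(\pi ih)$.} The phase $hf-\nu R$ has the monotone derivative $hu-\nu$. By the first derivative test, the terms with $h<0$ or $h>\pi\nu$ contribute $O(\sum h^{-2})=O(1)$ for each $v$. This settles the case $\nu<1/\pi$.

Now let the metric be isotropic, with $\tau=0$. Then $f/Q$ is a fixed function of $R/Q$, and $R=b_1'(u)Q$. If $h=\pi\nu$, then $|hu-\nu|\gg(Q/X)^{1/2}$, and the total over $v$ is again $O(X^q)$. If $1\leq h<\pi\nu$, there is one stationary point, at $u=\nu/h$, and $\partial_R^2f=-1/G''(u)$. The method of stationary phase shows that this term contributes
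\[
\frac{e(-3/8)}{\pi\nu^{3/2}}\big(u^3\gamma_1''(u)Q\big)^{1/2}\,\varphi\Big(\frac{b_1'(u)Q}X\Big)\,e\big(-hb_1(u)Q\big)+O(1).
\]
Summing over $v$ completes the proof.
\end{proof}

\subsection{Proof of Theorem 3}
\begin{proof}
(1) Let $k$ be a large prime and put $\nu=1/(c_0k)$. Then $\nu<1/\pi$ and $|\mathfrak G(\nu)|=k^{-q}$, so $c(\nu)\neq0$. Hence $\int_X^{2X}|\E(\sqrt R)|\,dR\gg X^{q+1/2}$ for all large $X$. Substituting $R=x^2$ gives the claim.

(2) We adapt Hardy's classical argument for the circle. Suppose that $|\E(\sqrt R)|\leq KR^{q-1/2}$ for large $R$. Fix a non-zero $\Theta\geq0$ in $C_c^\infty((1,2))$, and put
\[
S(P)=\sum_{\nu>0}c(\nu)\,\Theta(\nu/P).
\]
We show first that $|S(P)|\to\infty$, and then that $S(P)$ is bounded.

Change variables from $(h,\nu)$ to $(h,\alpha)$, where $\alpha=h\cot(h/\nu)$, and $\alpha=\nu$ if $h=0$. This map is injective on $0\leq h<\pi\nu$ and homogeneous of degree one. The function $\Psi(h,\alpha)=\nu^{-3/2}\Theta(\nu)\mathfrak a(h/\nu)$, extended by zero, is continuous and non-negative on the half-plane $h\geq0$, and it vanishes for $h\geq2\pi$. It is $O((1+|\alpha|)^{-2})$, since $\mathfrak a(\phi)\ll(\pi-\phi)^2$. The function $\mathfrak G$ has period $1/c_0$, and it is absolutely summable over a period because $q\geq3$. So $S(P)$ converges absolutely. By Lemma \ref{coeff}, Riemann sums and dominated convergence,
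\[
S(P)\sim e(-3/8)\,c_0\,\mathfrak S\,P^{1/2}\iint\Psi\quad(P\to\infty),\qquad\text{where}\quad\mathfrak S=\sum_{\alpha\bmod1/c_0}\mathfrak G(\alpha).
\]
Now $\mathfrak S$ is the singular series of the equation $Q_0(v)=0$. It is positive, since a non-degenerate form in at least five variables has a non-singular zero over every $p$-adic field. Thus $|S(P)|\to\infty$.

On the other hand, let $\mathcal K(R)=\sum_\nu k(\nu)e(-\nu R)$ be a Bochner--Fej\'er kernel \cite{Be}. This is a non-negative trigonometric polynomial with $k(0)=1$ and $0\leq k(\nu)\leq1$, and $k$ can be taken arbitrarily close to $1$ on any given finite set. The polynomial $\sum k(\nu)\Theta(\nu/P)e(-\nu R)$ is the convolution of $\mathcal K$ with a function of $L^1$-norm $\|\widehat\Theta\|_1$. Every translate of $\mathcal K$ has mean value $1$. Our assumption on $\E$ therefore gives
\[
\Big|\sum_\nu k(\nu)\Theta(\nu/P)c(\nu)\Big|\leq K\|\widehat\Theta\|_1 .
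\]
Letting $k(\nu)\to1$, we obtain $|S(P)|\leq K\|\widehat\Theta\|_1$ for every $P$. This is a contradiction.
\end{proof}

\end{document}
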